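\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}

\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\sat}{Sat}

\newcommand{\M}{\mathcal{M}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\PA}{\mathsf{PA}}
\newcommand{\ACA}{\mathsf{ACA}_0}
\newcommand{\DCA}{\Delta_1^1\textrm{-}\mathsf{CA}_0}
\newcommand{\SAC}{\Sigma_1^1\textrm{-}\mathsf{AC}_0}

\begin{document}

\title{A Short Proof of the Barwise-Schlipf Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Barwise-Schlipf theorem says that a nonstandard model of $\PA$ is
recursively saturated exactly when it can be expanded to a model of $\DCA$.
Enayat and Schmerl found a gap in the original derivation of saturation from
comprehension. Their replacement treats short and tall models separately and
rests on a combinatorial lemma of Kaufmann and Schmerl. We give a proof that
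needs neither the case division nor the lemma: if a recursive type is omitted,
then the relation ``$a$ satisfies the first $n$ formulas of the type'' is
$\Delta_1^1$, and its projection is the standard cut.
\end{abstract}

The following result of 1975 describes recursive saturation in terms of second
order arithmetic. In it, $\Def(\M)$ is the family of definable subsets of
$\M$. Throughout, definitions may use parameters.

\bigskip

\textsc{Theorem}: (Barwise-Schlipf \cite{bs}) \emph{For a nonstandard model
$\M$ of $\PA$, these three conditions are equivalent$:$}

\smallskip

\emph{$(1)$ $\M$ is recursively saturated.}

\smallskip

\emph{$(2)$ $(\M,\X)\models\DCA$ for some $\X\subseteq\mathcal{P}(M)$.}

\smallskip

\emph{$(3)$ $(\M,\Def(\M))\models\DCA+\SAC$.}

\bigskip

\noindent Plainly $(3)$ implies $(2)$, and Feferman and Stavi each found an
elementary proof of $(1)\Longrightarrow(3)$ (see \cite[Sect.~4]{smo81} and
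\cite[Lemma~IX.4.3]{sim}). The difficulty has been $(2)\Longrightarrow(1)$.
Barwise and Schlipf started from an omitted recursive type
$\langle\varphi_i(x):i<\omega\rangle$, considered the function $f$ that sends
$a\in M$ to the least $i$ for which $\varphi_i(a)$ fails, and claimed that the
range of $f$ is $\Delta_1^1$-definable. Enayat and Schmerl \cite{es} showed
that the proposed $\Pi_1^1$ definition is incorrect. They also showed that
the standard cut $\omega$ need not be $\Delta_1^1$-definable in
$(\M,\Def(\M))$ when $\M$ omits such a type. They then proved the implication
by another route, the simplest previous one that we know of. If $\M$ is short,
they construct a cofinal $\Delta_1^1$ set of order type $\omega$. If $\M$ is
tall, they pass to a bounded omitted type, convert it into a nested sequence
of intervals by \cite[Lemma~2.4]{ks}, and obtain a $\Delta_1^1$ cut. Both
cases use a lemma on $\Sigma_1^1$-definability whose proof depends on the
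absence of satisfaction classes of nonstandard depth. Enayat \cite{e1} adapted
this method to set theory.

Our proof (Theorem~2) returns to the function $f$ of Barwise and Schlipf. The
new step is to apply comprehension to the \emph{relation} $n\leq f(a)$, and to
project only after this relation is known to be a set. The sole tool is
Lemma~1, a form of the familiar $\Sigma_1^1$ truth definition that goes back
to Mostowski \cite{mos} (see also \cite{e2}), which we phrase using Hintikka's
downward closed sets \cite{hin}. Theorem~3 supplies the Feferman-Stavi
argument, so that the whole Theorem is proved here.

\smallskip

We follow \cite{sim} for subsystems of second order arithmetic. In particular,
$\DCA$ contains arithmetical comprehension and the induction axiom for sets.
Types have one free variable and finitely many parameters, and recursive types
are presented as recursive sequences.

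Let $\M\models\PA$. We identify formulas with their G\"odel numbers and use
the usual arithmetization of syntax, which has its true meaning on standard
formulas. Each $s\in M$ codes an assignment of elements of $M$ to the
variables $v_j$, and $s[j/b]$ codes the result of changing the value of $v_j$
to $b$. Fix a first order formula $\sat_0$ such that, for all standard
quantifier-free $\varphi$ and all $s\in M$, we have
$\M\models\sat_0(\varphi,s)$ iff $\M\models\varphi[s]$ (see
\cite[Chapter~9]{kaye}). Call $X\subseteq M$ a \textbf{Hintikka set} if the
following hold in $(\M,X)$ whenever $\langle\varphi,s\rangle\in X$:

\smallskip

if $\varphi$ is quantifier-free, then $\sat_0(\varphi,s)$;

if $\varphi$ is $\exists v_j\,\psi$, then $\langle\psi,s[j/b]\rangle\in X$ for
some $b$;

if $\varphi$ is $\forall v_j\,\psi$, then $\langle\psi,s[j/b]\rangle\in X$ for
all $b$.

\smallskip

\noindent This is expressed by a single arithmetical formula $H(X)$.

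\bigskip

\textsc{Lemma 1}: \emph{Let $\M\models\PA$.}

\smallskip

\emph{$(a)$ If $X$ is a Hintikka set, $\varphi$ is a standard prenex formula
and $\langle\varphi,s\rangle\in X$, then $\M\models\varphi[s]$.}

\smallskip

\emph{$(b)$ For each finite set $\Phi$ of standard prenex formulas, some
Hintikka set in $\Def(\M)$ contains every $\langle\varphi,s\rangle$ such that
$\varphi\in\Phi$ and $\M\models\varphi[s]$.}

\bigskip

\textit{Proof}. (a) Use induction, outside $\M$, on the number of quantifiers
in $\varphi$. The first clause of the definition is the base case, and the
other two give the inductive step.

\smallskip

(b) Enlarge $\Phi$ to a finite set closed under deleting a leading quantifier,
and let $X=\{\langle\varphi,s\rangle:\varphi\in\Phi\text{ and }
\M\models\varphi[s]\}$. This set is defined by a finite disjunction, and it
satisfies the three clauses by Tarski's definition of satisfaction.
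\hfill$\square$

\bigskip

\textsc{Theorem 2}: \emph{Every nonstandard $\M\models\PA$ that has an
expansion $(\M,\X)\models\DCA$ is recursively saturated.}

\bigskip

\textit{Proof}. Suppose that the recursive type
$\langle\varphi_i(x):i<\omega\rangle$ is finitely realizable but not realized
in $\M$. Let
\[
R=\{\langle a,n\rangle: n<\omega\text{ and }\M\models\varphi_i(a)
\text{ for all }i<n\}.
\]
Finite realizability says that $\{n:\exists a\,\langle a,n\rangle\in R\}=\omega$.
If $R\in\X$, then $\omega\in\X$ by arithmetical comprehension, which violates
the induction axiom. So it suffices to show that $R$ is
$\Delta_1^1$-definable in $(\M,\X)$.

Take each $\varphi_i$ in prenex form, and let $\varphi_i^*$ be the prenex form
of $\lnot\varphi_i$. The maps $i\mapsto\varphi_i$ and $i\mapsto\varphi_i^*$
are recursive, so they extend to definable functions on $M$. Their values at
nonstandard $i$ will not matter. Write $\varphi(a)\in X$ for
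$\langle\varphi,s\rangle\in X$, where $s$ assigns $a$ to $x$, the parameters
of the type to the variables that stand for them, and $0$ to all other
variables. We claim that each of the following formulas defines $R$ in
$(\M,\X)$:
\begin{align*}
\sigma(a,n)&:\quad\exists X\,\big[H(X)\wedge
   \forall i<n\ \big(\varphi_i(a)\in X\big)\big],\\
\pi(a,n)&:\quad\forall X\,\big[H(X)\rightarrow
   \forall i<n\ \big(\varphi_i^*(a)\notin X\big)\big].
\end{align*}
The sets provided by Lemma~1(b) are available, since $\Def(\M)\subseteq\X$.

If $\langle a,n\rangle\in R$, then $n$ is standard and $\varphi_i(a)$ is true
for every $i<n$. So $\sigma(a,n)$ holds by Lemma~1(b), and $\pi(a,n)$ holds by
Lemma~1(a).

If $\langle a,n\rangle\notin R$, then $\varphi_i^*(a)$ is true for some
\emph{standard} $i<n$. For standard $n$ this is the definition of $R$, and for
nonstandard $n$ it holds because $a$ does not realize the type. So
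$\sigma(a,n)$ fails by Lemma~1(a), and $\pi(a,n)$ fails by Lemma~1(b).
\hfill$\square$

\bigskip

\textsc{Theorem 3}: \emph{If $\M\models\PA$ is recursively saturated, then
$(\M,\Def(\M))$ satisfies both $\SAC$ and $\DCA$.}

\bigskip

\textit{Proof}. (Feferman, Stavi) Set parameters can be replaced by their
definitions, so $(\M,\Def(\M))\models\ACA$. Suppose that
$\forall x\,\exists X\,\theta(x,X)$ holds in this structure, where $\theta$ is
arithmetical and, without loss, has no set parameters. List recursively the
parameter-free first order formulas $\psi_k(u,y)$, and obtain $\theta_k(x,y)$
from $\theta$ by replacing each $t\in X$ with $\psi_k(t,y)$, renaming bound
variables as needed. Every definable set is defined by some $\psi_k(u,b)$, so
no element of $M$ realizes
$\langle\lnot\exists y\,\theta_k(x,y):k<\omega\rangle$. By recursive
saturation there is $m<\omega$ such that
\[
\M\models\forall x\bigvee_{k<m}\exists y\,\theta_k(x,y).
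\]
For $a\in M$, let $\langle k_a,b_a\rangle$ be the least pair such that $k_a<m$
and $\M\models\theta_{k_a}(a,b_a)$. As only finitely many formulas are
involved, the set
\[
Y=\{\langle a,u\rangle:\M\models\psi_{k_a}(u,b_a)\}
\]
is definable, and $\theta(a,Y_a)$ holds for every $a$, where
$Y_a=\{u:\langle a,u\rangle\in Y\}$. This proves choice for arithmetical
formulas. Coding two sets as one gives $\SAC$.

Finally, suppose that $\exists X\,\alpha(x,X)$ and $\exists X\,\beta(x,X)$
define complementary sets, with $\alpha$ and $\beta$ arithmetical. Choose $Y$
as above for $\theta=\alpha\vee\beta$. The first of the two sets is then
$\{a:\alpha(a,Y_a)\}$, which is definable. This gives $\DCA$.
\hfill$\square$

\bigskip

Three remarks put the proof of Theorem~2 in context.

\smallskip

The verification that $\sigma$ and $\pi$ define $R$ used nothing about $\X$
except that it includes $\Def(\M)$. Thus, in every nonstandard $\M$ that is
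not recursively saturated, $\omega$ is the projection of a set that is
$\Delta_1^1$-definable in $(\M,\Def(\M))$. This is consistent with the
examples in \cite{es}, because the $\Delta_1^1$-definable sets need not be
closed under projection. The members of $\X$, on the other hand, are closed
under projection when $(\M,\X)\models\ACA$.

\smallskip

It is noted in \cite{es}, following \cite[p.~52]{bs}, that
$(2)\Longrightarrow(1)$ remains true when comprehension is allowed no set
parameters. The present proof gives this too. Assume just the induction axiom
and $\Delta_1^1$-comprehension without set parameters. We still have
$\Def(\M)\subseteq\X$, and hence $R\in\X$. Now $\omega$ is defined by
$\exists a\,\sigma(a,n)$, which is $\Sigma_1^1$ once the first two quantifiers
are exchanged. It is also defined by the $\Pi_1^1$ formula which says that,
for every $X$, if $\{m:\exists a\,\langle a,m\rangle\in X\}$ contains $0$ and
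is closed under successor, then it contains $n$. Indeed, every standard $n$
satisfies this formula, and $X=R$ excludes every nonstandard $n$. Neither
formula has a set parameter, so again $\omega\in\X$.

\smallskip

Recording the stage at which an element fails, along with the element, is in
the spirit of stage comparison in the theory of inductive definitions
\cite{ynm}. For the connection between that theory and
$\Delta_1^1$-comprehension over arbitrary structures, see Harrington, Kirousis
and Schlipf \cite{hks}. No result of that theory is used above.

\end{document}
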